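\documentclass[envcountsame]{llncs}
\usepackage{amssymb,amsmath}

\newcommand{\q}{{\boldsymbol{q}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\can}{\mathcal{C}_{\A}}
\newcommand{\ind}{\mathsf{ind}}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\Ans}{\mathsf{Ans}}
\newcommand{\wid}{\mathsf{w}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\PTime}{\ensuremath{\mathsf{P}}}
\newcommand{\OWLQL}{\textsl{OWL\,2\,QL}}

\title{Efficient Datalog Rewritings over a Fixed \OWLQL{} Ontology: Undecidability and No Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We show that \OWLQL{} ontologies cannot be effectively classified by the cost of answering tree-shaped or bounded treewidth conjunctive queries. (\emph{i})~It is undecidable, and not even semi-decidable, whether these queries have nonrecursive datalog rewritings of polynomial size and bounded width over a given ontology. (\emph{ii})~Unless $\PTime=\NP$, the same holds for tractability in combined complexity, and fixed ontologies realise infinitely many degrees strictly between \PTime{} and \NP-complete. Both results come from a construction of ontologies with any prescribed growth of bounded-width rewritings, from polynomial to exponential, up to polynomial distortion.
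\end{abstract}

\section{Introduction}

In ontology-based data access~\cite{Poggi}, an ontology is designed once and then mediates many conjunctive queries (CQs), each of which is rewritten into a query over the data. Without an ontology, tree-shaped CQs and CQs of bounded treewidth can be evaluated in polynomial time. With \OWLQL{} ontologies, answering tree-shaped CQs is \NP-hard~\cite{KKZ11}. Bienvenu et al.~\cite{BKKPZ16} showed that rewriting into nonrecursive datalog (NDL) attains the optimal combined complexity in three tractable cases, obtained by bounding the depth of ontologies, the number of leaves in CQs, or both. Their rewritings have polynomial size and bounded width (the number of variables per clause), and we call such rewritings \emph{efficient}.

In particular, every ontology of finite depth has efficient rewritings for CQs of bounded treewidth. Ontologies without role inclusions are tractable as well, whatever their depth~\cite{BOSX}. At the other extreme, there is a single ontology for which answering tree-shaped CQs is \NP-complete~\cite{PODS17}. Which ontologies, then, are the good ones? The ideal answer would be a dichotomy between \PTime{} and \NP-complete, with a decidable criterion.

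In this paper, we prove that no such answer exists. Call $\sigma$ a \emph{growth function} if it is nondecreasing, $1\le\sigma(n)\le n$, and $\sigma(n)$ is computable in time polynomial in $n$. For every growth function, we construct one ontology $\T_\sigma$ with the following properties.
\begin{itemize}
\item[--] For CQs of size $n$ and treewidth at most $t$, NDL-rewritings of width $t+1$ can be computed in time $2^{O(\sigma(n))}n^{O(1)}$, for each fixed $t$ (Theorem~\ref{thm:upper}).
\item[--] Tree-shaped CQs of polynomial size express satisfiability of CNFs with fewer than $\sigma(n)$ variables. Some tree-shaped CQs of size $n^{O(1)}$ need bounded-width NDL-rewritings of size $2^{\Omega(\sigma(n))}$, unconditionally (Theorem~\ref{thm:lower}).
\end{itemize}
For example, there is an ontology whose bounded-width rewritings have worst-case size $2^{\Theta(\log^2 n)}$. It follows that the ontologies with efficient rewritings form a $\Sigma^0_2$-hard set (Theorem~\ref{thm:undec}). If $\PTime\ne\NP$, then so do the tractable ontologies, and there are infinitely many intermediate degrees (Theorem~\ref{thm:ladner}).

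The main difficulty is the upper bound. An ontology cannot reject unintended input: CQs may use all of its auxiliary symbols and traverse its gadgets backwards, and the data may enter the construction at any point. We place no restriction on the signature of either CQs or data.

The closest earlier result is the fixed \NP-hard ontology of~\cite{PODS17}, from which we borrow the tree of truth assignments with one query branch per clause. The lower bounds on rewriting size in~\cite{KKPZ12,JACM} use monotone circuits, as we do, but their ontologies grow with the query. Our lower bound depends on the width; with unbounded width and two extra constants, polynomial rewritings always exist~\cite{GS}. Barcel\'o et al.~\cite{BFLP} characterise tractable classes of ontology-mediated queries in logics that restrict inverse roles. Non-dichotomy and undecidability at the level of single ontologies are known for the \emph{data} complexity of expressive logics such as $\mathcal{ALCF}$~\cite{LW,HLPW}, and non-dichotomy is known for constraint satisfaction over infinite templates~\cite{BG}. In \OWLQL{}, by contrast, data complexity is always in $\mathsf{AC}^0$ and canonical models consist of regular trees attached to the data.

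\section{Preliminaries}\label{sec:prelims}

A \emph{role} is a role name $P$ or its inverse $P^-$, and a \emph{basic concept} is a concept name or $\exists R$, for a role $R$. An \OWLQL{} \emph{TBox} $\T$ is a finite set of inclusions and disjointness axioms between basic concepts or between roles. The TBoxes we construct contain inclusions only. An \emph{ABox} $\A$ is a finite set of ground unary and binary atoms, with individuals $\ind(\A)$.

We treat a CQ $\q(\vec x)$ as a set of unary and binary atoms without constants, with answer variables $\vec x$. Connectedness, treewidth and being \emph{tree-shaped} refer to its Gaifman graph. We write $\T,\A\models\q(\vec a)$ if $\q(\vec a)$ holds in all models of $\T$ and $\A$. Equivalently, there is a homomorphism, called a \emph{match}, from $\q$ to the canonical model (the chase) of $\T$ and $\A$ that sends $\vec x$ to $\vec a$.

Throughout, $\Q$ is either the class of tree-shaped CQs or the class of CQs of treewidth at most $t$, for some $t\ge1$. By $\Ans(\T,\Q)$ we denote the problem of deciding $\T,\A\models\q(\vec a)$, given $\q\in\Q$, $\A$ and $\vec a$. It belongs to \NP~\cite{CDLLR}.

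An \emph{NDL-rewriting} of $(\T,\q(\vec x))$ is a nonrecursive datalog program $\Pi$, possibly with equality in clause bodies, with a goal predicate $G$ such that $\T,\A\models\q(\vec a)$ iff $\Pi,\A\models G(\vec a)$, for all ABoxes $\A$ and tuples $\vec a$ in $\ind(\A)$. As in~\cite{BKKPZ16}, the answer variables are \emph{parameters}, passed unchanged between the predicates that carry them. The \emph{width} $\wid$ is the maximal number of other variables in a clause. Grounding $\Pi$ for a given $\vec a$ yields a monotone Boolean circuit of size
\begin{equation}\label{eq:ground}
O\bigl(|\Pi|\cdot|\ind(\A)|^{\wid}\bigr)
\end{equation}
whose inputs are the possible ABox atoms. We say that $\T$ has \emph{efficient rewritings for} $\Q$ if all $(\T,\q)$ with $\q\in\Q$ have NDL-rewritings of size $|\q|^{O(1)}$ and width $O(1)$.

\section{Two-Stack Machines and TBoxes}\label{sec:tbox}

An element of a canonical model is a word, and can be viewed as a stack. Our TBox contains one role, $F$, at which a path in a CQ can continue to two different stacks. Both continuations survive only as long as the path follows the steps of a two-stack machine.

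The letters of our words are called \emph{sorts}. The \emph{left} sorts are the \emph{bits} $0,1$, the letters $I,S$ and the members of a finite set $\Lambda$. The \emph{right} sorts are $E$ and the members of a finite set $\Gamma$, which contains a letter $H$. A pair $XY$ is \emph{legal} in the following cases:
\begin{center}
\begin{tabular}{l@{\qquad}l}
$X$ is a bit and $Y\in\{0,1,I\}$; & $X$ is left and $Y\in\Lambda$;\\
$X=I$ and $Y\in\{I,S,E\}$; & $X$ is right and $Y\in\Gamma$.
\end{tabular}
\end{center}
A \emph{word} is a nonempty sequence of sorts in which consecutive letters form legal pairs. It is left or right according to its last letter. The bits of a word $u$ form a prefix of $u$, whose length is the \emph{level} $\ell(u)$. The \emph{shape} of $u$ is obtained by replacing each bit with a blank $\Box$.

A \emph{configuration} is a pair $(\tau,\beta)$, where $\tau$ contains no blanks, $\Box\tau$ is the shape of a left word, and $\beta\in E\Gamma^*$. It represents the stacks $\cdots\Box\Box\tau$ and $\beta$, with their tops on the right. A \emph{machine} is a finite set of \emph{instructions} of the forms
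\begin{equation}\label{eq:instr}
(XY,\,Z)\to(X,\,ZZ')\qquad\text{and}\qquad(X,\,ZZ')\to(XY,\,Z),
\end{equation}
which replace the top letters of the stacks as shown. Here $XY$ is the shape of a legal pair of left sorts, $ZZ'$ is a legal pair of right sorts, and $Y\in\Lambda$ in the second form. We require that at most one instruction applies to any configuration, and that none applies if $\beta$ ends in $H$. For $N\ge1$, let $C_N=(I^NS,E)$.

Fix a growth function $\sigma$, given by an algorithm with a polynomial time bound. Proofs omitted from the main text are in Appendix~\ref{app}.

\begin{lemma}\label{l:machine}
One can construct a machine, a constant $c$ and a function $s$, with $s(N)$ computable in time $N^{O(1)}$, such that
\begin{itemize}
\item[\textup{(a)}] $s(1)=1$, $\ s(N)\le s(N+1)\le s(N)+1$ and $s(N)\le\sigma(N)\le s((2N)^c)$;
\item[\textup{(b)}] the run from $C_N$ halts after $N^{O(1)}$ steps in a configuration $(\varepsilon,\beta_N)$, where $\beta_N$ ends in $H$ and has length $N+2+s(N)$.
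\end{itemize}
\end{lemma}

Thus, the run from $C_N$ pops exactly $s(N)$ blanks. A CQ can also apply instructions backwards, so we call two configurations \emph{connected} if they are linked by a sequence of forward and backward steps. The next lemma uses a standard observation on symmetric computations; cf.~\cite{LP}.

\begin{lemma}\label{l:conn}
Let $(\tau,\beta)$ be connected to $C_N$. Then \textup{(a)} $|\tau|+|\beta|\le N+2+s(N)$; \textup{(b)}~if $\beta$ ends in $H$, then $(\tau,\beta)=(\varepsilon,\beta_N)$; \textup{(c)} if $\tau$ ends in $S$ and $\beta$ in $E$, then $(\tau,\beta)=C_N$.
\end{lemma}
\begin{proof}
By determinism, the run from every configuration connected to $C_N$ halts in $(\varepsilon,\beta_N)$. This gives (b). It also gives (a), as forward steps never decrease $|\tau|+|\beta|$. In case (c), $(\tau,\beta)=C_{N'}$ for some $N'$, and $\beta_{N'}=\beta_N$. Since $N+s(N)$ is strictly increasing, $N'=N$.\qed
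\end{proof}

The TBox $\T_\sigma$ has a concept name $A_X$ for each sort $X$ and a role name $P_{XY}$ for each legal pair $XY$. Its axioms are listed below, where an axiom with blanks stands for all its instances with bits in their place:
\begin{gather*}
A_X\sqsubseteq\exists P_{XY},\qquad \exists P_{XY}^-\sqsubseteq A_Y,\qquad\text{for all legal }XY,\\
A_b\sqsubseteq V_b,\qquad A_H\sqsubseteq V_b,\qquad\text{for }b=0,1,\\
P_{\Box\Box}\sqsubseteq D,\quad P_{\Box I}\sqsubseteq J,\quad P_{II}\sqsubseteq J,\quad P_{HH}\sqsubseteq Q,\quad P_{IS}\sqsubseteq F,\quad P_{IE}\sqsubseteq F,\\
P^-_{XY}\sqsubseteq R_\iota,\quad P_{ZZ'}\sqsubseteq R_\iota,\quad\text{for each instruction $\iota$ of the first form in~\eqref{eq:instr}},\\
P_{XY}\sqsubseteq R_\iota,\quad P^-_{ZZ'}\sqsubseteq R_\iota,\quad\text{for each instruction $\iota$ of the second form in~\eqref{eq:instr}}.
\end{gather*}
We call the $R_\iota$ and their inverses \emph{step roles}, and atoms with them \emph{step atoms}.

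Let $\U$ be the forest of all words in which a word $u$ ending in $X$ satisfies $A_X$ and is linked by $P_{XY}$ to each child $uY$, together with all the atoms that follow by the inclusions. The canonical model $\can$ of $\T_\sigma$ and $\A$ consists of the entailed atoms over $\ind(\A)$ and, for each entailed $A_X(a)$, a copy of the tree of $\U$ with root $X$, the root being identified with $a$. We write $a\cdot u$ for the copy of $u$ and call it \emph{anonymous} if $|u|\ge2$. An anonymous element $a\cdot u$ occurs only in copies of the atoms in which $u$ occurs, and we apply to it the terminology for words. Note that $\U$ is itself of the form $\can$.

The following properties of $\U$ can be read off the axioms.
\begin{description}
\item[(P1)] If $R$ is a role other than $F$ (possibly $F^-$) and $R(u,u')$ holds, then $R$ and the shape of $u$ determine the shape of $u'$. The role $F$ leads only from words $u$ ending in $I$, to $uS$ and $uE$.
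\item[(P2)] A step role links two left words or two right words. Whether it links a word to its parent depends only on the shape of the last two letters. If $R_\iota$ leads from a left word $u$ to $u'$ and from a right word $w$ to $w'$, then the shapes of $u',w'$ result from those of $u,w$ by applying $\iota$.
\item[(P3)] Let $u$ be a left and $w$ a right word. If a concept name holds at both, then it is $V_b$, where $u$ ends in the bit $b$, and $w$ ends in $H$. If a role other than a step role leads from both, then it is $F^-$, $u$ ends in $S$, and $w$ ends in $E$.
\end{description}

\section{Tree-Shaped CQs and Lower Bounds}\label{sec:lower}

For $\alpha\in\{0,1\}^\mu$ and a fresh concept name $B$, let
\[
\A_\alpha=\{B(a_0),A_0(a_0)\}\cup\{Q(a_{i-1},a_i)\mid 1\le i\le\mu\}\cup\{V_1(a_i)\mid\alpha_i=1\}.
\]
We write $\A_\varepsilon$ in the case $\mu=0$. The canonical model has a single tree, rooted at $a_0$, whose elements we identify with words.

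Let $\varphi(p_1,\dots,p_r,e_1,\dots,e_\mu)$ be a CNF with $r<\sigma(n)$ in which the $e_i$ occur only positively. We represent an assignment $b_1,\dots,b_r$ to the $p_i$ by the word $0b_1\dots b_r0$. With each literal we associate a \emph{distance} $k$ and a \emph{test}:
\begin{itemize}
\item[--] for $p_i$ and $\neg p_i$, the distance is $r+1-i$, and the test is $V_1$ and $V_0$, respectively;
\item[--] for $e_i$, the distance is $r+1$, and the test is a $Q$-path of length $i$ ending in $V_1$.
\end{itemize}
The literal is true under $b_1,\dots,b_r,\alpha$ iff its test holds at the $k$th ancestor of $0b_1\dots b_r0$. Every test holds at all words ending in $H$.

By Lemma~\ref{l:machine}~(a), $k=s(N)$ for some $N\le(2n)^c$. Let $\iota_1,\dots,\iota_l$ be the instructions used by the run from $C_N$. The \emph{gadget} of the literal is a path of fresh variables labelled by the roles
\[
J^N\ F\ R_{\iota_1}\cdots R_{\iota_l}\ \bullet\ R^-_{\iota_l}\cdots R^-_{\iota_1}\ F^-\ (J^-)^N,
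\]
with the test attached to the variable marked $\bullet$.

\begin{lemma}\label{l:gadget}
Let $u\in0\{0,1\}^{r+1}$. The gadget has a match leading from $u$ to $u'$ iff either $u'=u$, or the test holds at the $k$th ancestor of $u$, and $u'$ results from $u$ by replacing its last $k$ bits with arbitrary bits.
\end{lemma}
\begin{proof}
The prefix $J^NF$ leads to $uI^NE$ or $uI^NS$. In the first case, the match follows the right stack of the run to $uI^N\beta_N$, where the test holds, and is then forced back to $u$. In the second case, it follows the left stack to the $k$th ancestor of $u$, where the test has to hold. By (P1), it then retraces the same shapes. By (P2), each of the $k$ popped bits can be restored with either value.\qed
\end{proof}

The Boolean tree-shaped CQ $\q_\varphi$ contains the atoms
\[
B(x_0),\quad D(x_0,x_1),\ \dots,\ D(x_r,x_{r+1}),\quad V_0(x_{r+1})
\]
and one branch for each clause of $\varphi$. The branch starts at $x_{r+1}$, passes through the gadgets of the literals of the clause in turn, and ends with a $V_1$-atom.

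\begin{example}
Let $r=2$ and consider the clause $p_1\lor\neg p_2$. From the word $0010$, both tests fail, so the branch ends at $0010$, where $V_1$ is false. From $0000$, the first gadget returns to $0000$ and the second can lead to $0001$, where $V_1$ is true.
\end{example}

\begin{lemma}\label{l:cnf}
$\T_\sigma,\A_\alpha\models\q_\varphi$ iff $\varphi(p_1,\dots,p_r,\alpha)$ is satisfiable.
\end{lemma}
\begin{proof}
The possible images of $x_{r+1}$ are the words $u=0b_1\dots b_r0$. If all literals of a clause are false under the corresponding assignment, then each of its gadgets returns to $u$ by Lemma~\ref{l:gadget}, and the final $V_1$-atom fails. If one is true, then its gadget can change the last bit to $1$, while the other gadgets return to where they started.\qed
\end{proof}

\begin{theorem}\label{thm:lower}
\textup{(a)} Given $1^n$ and a CNF $\varphi$ with fewer than $\sigma(n)$ variables, one can compute in polynomial time a Boolean tree-shaped CQ $\q_\varphi$ such that $\T_\sigma,\A_\varepsilon\models\q_\varphi$ iff $\varphi$ is satisfiable.

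\textup{(b)} There are $\delta>0$ and Boolean tree-shaped CQs $\q_n$ of size $n^{O(1)}$ such that, whenever $\sigma(n)$ is sufficiently large, every NDL-rewriting of $(\T_\sigma,\q_n)$ of width $\wid$ has size at least $2^{\delta\sigma(n)}/\sigma(n)^{8\wid}$.
\end{theorem}
\begin{proof}
Part (a) is Lemma~\ref{l:cnf} with $\mu=0$. For (b), we use the theorem of Cavalar, Kumar and Rossman~\cite{CKR} that monotone circuits detecting $k$-cliques in graphs on $v$ vertices have size $v^{\Omega(k)}$ if $k\le v^{1/3-\gamma}$, for a fixed $\gamma>0$. We take $v=k^4$.

Let $k$ be the largest power of two with $r=4k\log_2k<\sigma(n)$; then $r\ge\sigma(n)/4$. The variables $p_1,\dots,p_r$ encode a sequence of $k$ vertices in binary, and the $e_i$ stand for the $\mu=\binom{v}{2}$ possible edges. For any two positions $i<j$ and vertices $o,o'$, the CNF $\varphi$ has the clause `the $i$th vertex is not $o$, or the $j$th vertex is not $o'$, or $\{o,o'\}$ is an edge', with the last literal omitted if $o=o'$. The CQ $\q_n=\q_\varphi$ has size $n^{O(1)}$. By Lemma~\ref{l:cnf}, $\T_\sigma,\A_\alpha\models\q_n$ iff the graph $\alpha$ has a $k$-clique.

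All the $\A_\alpha$ have the same $\mu+1\le\sigma(n)^8$ individuals. By~\eqref{eq:ground}, a rewriting $\Pi$ of width $\wid$ gives a monotone circuit for $k$-clique of size $O(|\Pi|\cdot\sigma(n)^{8\wid})$. This must be at least $v^{\Omega(k)}=2^{\Omega(r)}$.\qed
\end{proof}

\section{Bounded Treewidth CQs and Upper Bounds}\label{sec:upper}

Fix an arbitrary CQ $\q(\vec x)$ of size $n$, and set
\[
m=n+3,\qquad L=s(m)+2\le\sigma(n)+5.
\]
We show that $2^Ln^{O(1)}$ words suffice for matching $\q$ over all ABoxes. The first step is to resolve the choice between $S$ and $E$ by a local rule.

The \emph{block} $[x]$ of a variable $x$ is the set of variables linked to $x$ by (possibly empty) paths of step atoms. Let $\q_{[x]}$ be the set of atoms of $\q$ with a variable in $[x]$. We say that $x$ \emph{fits} a word $u$ if some homomorphism $\q_{[x]}\to\U$ sends $x$ to $u$. A \emph{site} is a word $v=b_1\dots b_dI^N$ with $N\ge1$ and $d\ge s(N)+2$. Its \emph{key} is the bit $b_j$ with $j=d-s(N)$.

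The next lemma says that a block that can be placed in both ways sees no bit other than the key.

\begin{lemma}\label{l:twin}
Let $v$ and $j$ be as above, and let $f\colon\q_{[x]}\to\U$ and $g\colon\q_{[x]}\to\can$ be homomorphisms with $f(x)=vE$ and $g(x)=a\cdot vS$.
\begin{itemize}
\item[\textup{(a)}] For all $y\in[x]$, the element $g(y)$ begins with $a\cdot b_1\dots b_j$.
\item[\textup{(b)}] Each atom of $\q_{[x]}$ other than a step atom is either $V_{b_j}(y)$ with $g(y)=a\cdot b_1\dots b_j$, or $F(y',y)$ with $y\in[x]$, $y'\notin[x]$, $f(y)=vE$ and $g(y)$ of the same shape as $vS$.
\item[\textup{(c)}] For each site $v'=b'_1\dots b'_{d'}I^N$ with the same $N$ and the same key, some homomorphism $g'\colon\q_{[x]}\to\U$ sends $x$ to $v'S$ and all variables outside $[x]$ to $v'$. Moreover, the bits of each $g'(y)$ form a prefix of $b'_1\dots b'_{d'}00\dots$
\end{itemize}
\end{lemma}

For a site $v$, we set $\ch(v,x)=E$ if $x$ fits $vE$ but not $vS$, and $\ch(v,x)=S$ otherwise.

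\begin{lemma}\label{l:ch}
The value $\ch(v,x)$ depends only on $x$, the number of letters $I$ in $v$, and the key of $v$. It is computable in polynomial time.
\end{lemma}
\begin{proof}
By (P2), a homomorphism sending $x$ to $vE$ maps $[x]$ to extensions of $vE$, and so all of $\q_{[x]}$ to extensions of $v$. Hence its existence does not depend on $v$, and by (P1) there is only one candidate to check. If it exists, then Lemma~\ref{l:twin}~(c) shows that whether $x$ fits $vS$ depends only on $N$ and the key. Together with (P1), it again leaves one candidate.\qed
\end{proof}

Call a match $h\colon\q\to\can$ \emph{normal} if
\begin{description}
\item[(N1)] each connected component of $\q$ has a variable, its \emph{anchor}, that is mapped to an individual or to some $a\cdot u$ with $|u|\le4$ and $\ell(u)\le2$;
\item[(N2)] $h(x)=a\cdot v\,\ch(v,x)$ whenever $F(x',x)\in\q$, $h(x')=a\cdot v$ and $\ell(v)\ge L$.
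\end{description}
By (N1), all words used by $h$ have length at most $m$, so the $v$ in (N2) is a site.

\begin{lemma}\label{l:normal}
If $\T_\sigma,\A\models\q(\vec a)$, then some normal match sends $\vec x$ to $\vec a$.
\end{lemma}
\begin{proof}
Take a match $h$. If a component has only anonymous images, then they all extend the shortest one, $a\cdot u$. The subtree at $u$ depends only on the last letter of $u$. So we can replace this prefix by a shortest word of length $\ge2$ with the same first and last letters, which ensures (N1).

Suppose (N2) fails at $F(x',x)$. If $h(x)=a\cdot vS$ and $\ch(v,x)=E$, then Lemma~\ref{l:twin}~(c) with $g=h$ shows that $x$ fits $vS$, a contradiction. So $h(x)=a\cdot vE$ and $\ch(v,x)=S$. Then $x$ fits $vE$, as witnessed by $h$, and therefore also fits $vS$. By Lemma~\ref{l:twin}~(b), $h$ sends the variables of $\q_{[x]}$ outside $[x]$ to $a\cdot v$. We redefine $h$ on $[x]$ using the homomorphism $g'$ from Lemma~\ref{l:twin}~(c) for $v'=v$. The result is a match with fewer variables on right words. Anchors and answer variables are not moved, since $L\ge3$. Repeating this step gives a normal match.\qed
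\end{proof}

We now cut normal matches into parts that resemble tree witnesses~\cite{KKZ12}. Let $u$ be a word with $\ell(u)\ge L$. A \emph{piece at} $u$ is a map $g$ from a nonempty connected set $K$ of variables to proper extensions of $u$ with at most $m$ letters $I$ such that
\begin{itemize}
\item[--] all atoms with a variable in $K$ hold in $\U$ if the variables outside $K$ are sent to $u$;
\item[--] $g(x)=g(x')\,\ch(g(x'),x)$ whenever $F(x',x)\in\q$ and $x'\in K$.
\end{itemize}
There may be exponentially many pieces at $u$. However, the bits that a piece chooses have no influence on which variables it covers.

\begin{lemma}\label{l:unique}
If $g$ and $g'$ are pieces at $u$, and $g(z)$ and $g'(z)$ have the same shape for some $z$ in both domains, then the domains coincide.
\end{lemma}
\begin{proof}
Extend both maps by sending all other variables to $u$. If the domains differ, then $\q$ has a path $z=z_0,\dots,z_l$ with $z_0,\dots,z_{l-1}$ in both domains and $z_l$ in just one. Fix an atom for each edge of the path. Let $i<l$ be the last index for which $g(z_i)$ and $g'(z_i)$ have the same shape, and let $x=z_{i+1}$. By (P1), the next atom is $F(z_i,x)$. Up to symmetry, $g(x)=vS$ and $g'(x)=v'E$, where $v=g(z_i)$ and $v'=g'(z_i)$ are sites of the same shape.

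Thus, $\ch(v,x)=S$ and $\ch(v',x)=E$. By Lemma~\ref{l:ch}, $v$ and $v'$ have different keys. As both extend $u$, the position $j$ of the key satisfies $j>\ell(u)$; in particular, $u$ consists of bits. Further, $x$ fits $v'E$, hence $vE$, and hence $vS$. Let $f$ and $\hat g$ witness the last two facts, and apply Lemma~\ref{l:twin} to them.

Take the largest $k>i$ such that the path from $z_{i+1}$ to $z_k$ consists of step atoms. By (P1), $g(z_k)$ has the shape of $\hat g(z_k)$, and $g'(z_k)$ has the shape of $f(z_k)$. The former has level at least $j$ by Lemma~\ref{l:twin}~(a), and the latter is a right word. So neither equals $u$, and $k<l$. By Lemma~\ref{l:twin}~(b), the next atom is $F(z_{k+1},z_k)$, and $g(z_k)$ and $g'(z_k)$ have the shapes of $vS$ and $vE$. But then $g(z_{k+1})$ and $g'(z_{k+1})$ both have the shape of $v$, contrary to the choice of $i$.\qed
\end{proof}

Pieces at $u$ with the same domain are interchangeable, and so they can be found by dynamic programming.

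\begin{lemma}\label{l:table}
In time $2^{O(L)}n^{O(1)}$, one can compute, for all $u\in\{0,1\}^L$, bits $b$ and variables $z$, a piece at $u$ that sends $z$ to $ub$, whenever such a piece exists.
\end{lemma}

Near the ABox, it is enough to count shapes.

\begin{lemma}\label{l:shapes}
In polynomial time, one can compute a set $\Sigma$ that contains the shapes of all anonymous elements used by normal matches of $\q$, over all ABoxes.
\end{lemma}

Let $W$ consist of the words of length $\ge2$ and level $\le L$ with shape in $\Sigma$, together with the words used by the pieces from Lemma~\ref{l:table}. Then $|W|\le2^Ln^{O(1)}$.

\begin{lemma}\label{l:support}
If $\T_\sigma,\A\models\q(\vec a)$, then some match sends $\vec x$ to $\vec a$ and uses only individuals and elements $a\cdot w$ with $w\in W$.
\end{lemma}
\begin{proof}
Take a normal match $h$. Its anonymous images of level $\le L$ are as required. Let $K$ be a connected component of the set of variables with images of level $>L$. These images extend a common $a\cdot u$ with $u\in\{0,1\}^L$, and all neighbours of $K$ outside $K$ are mapped to $a\cdot u$. So $h$ induces a piece at $u$ with domain $K$. As $K$ contains no anchor, it has such a neighbour, and so $h(z)=a\cdot ub$ for some $z\in K$ and bit $b$. By Lemma~\ref{l:unique}, the piece computed for $u$, $b$ and $z$ also has domain $K$, and we substitute it for $h$ on $K$. No atom links two such components, so this can be done for all of them at once.\qed
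\end{proof}

The rewriting is now built from types, following~\cite[Sec.~4]{BKKPZ16}, with $W$ in place of the set of all words. Take a rooted tree decomposition of $\q$ of width $\le t$, with $O(n)$ nodes $\nu$ and bags $\lambda(\nu)$. Let $\partial\nu$ be the set of existential variables that $\nu$ shares with its parent; it is empty for the root.

A \emph{type} for $\nu$ is a map $\vec w\colon\lambda(\nu)\to W\cup\{\varepsilon\}$ that is $\varepsilon$ on answer variables and satisfies the following condition. Each atom of $\q$ over $\lambda(\nu)$ with a variable not mapped to $\varepsilon$ holds in $\U$ under $\vec w$, where $\varepsilon$ is read as the first letter of the other argument. Let $\mathsf{At}^{\vec w}$ be the conjunction of
\begin{itemize}
\item[--] $A_X^*(y)$, for each $y$ such that $\vec w(y)$ begins with $X$;
\item[--] $P^*(\vec y)$, for each unary or binary atom $P(\vec y)$ over $\lambda(\nu)$ with $\vec w$ equal to $\varepsilon$ on $\vec y$;
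\item[--] $y=y'$, for each other binary atom $P(y,y')$ over $\lambda(\nu)$;
\item[--] $y=y$, for each $y\in\lambda(\nu)\cup\vec x$.
\end{itemize}
Here $P^*$ holds of the tuples of individuals for which $P$ is entailed. It is defined by one clause with at most two variables for each basic concept or role subsumed by $P$. For each node $\nu$ and type $\vec w$ for $\nu$, the program contains the clause
\[
G_\nu^{\vec w\upharpoonright\partial\nu}(\partial\nu,\vec x)\ \leftarrow\ \mathsf{At}^{\vec w}\ \land\bigwedge_{\nu'\text{ a child of }\nu}G_{\nu'}^{\vec w\upharpoonright\partial\nu'}(\partial\nu',\vec x).
\]
Clauses that use a predicate $G_{\nu'}^{\vec w'}$ with no defining clause are removed, from the leaves upwards. The goal is the predicate of the root.

An assignment $\theta$ of individuals satisfies $\mathsf{At}^{\vec w}$ iff $y\mapsto\theta(y)\cdot\vec w(y)$ is a homomorphism from the atoms over $\lambda(\nu)$ to $\can$, where $a\cdot\varepsilon=a$. A derivation of the goal thus amounts to a choice of such homomorphisms for all bags that agree on shared variables. This is the same as a match of the kind provided by Lemma~\ref{l:support}. There are $O(n)\cdot(|W|+1)^{t+1}$ clauses, so we obtain the following.

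\begin{theorem}\label{thm:upper}
Fix $t\ge1$. Given a CQ $\q$ of size $n$ and treewidth at most $t$, an NDL-rewriting of $(\T_\sigma,\q)$ of width at most $t+1$ can be computed in time $2^{O(\sigma(n))}n^{O(1)}$. Consequently, $\T_\sigma,\A\models\q(\vec a)$ can be decided in time $2^{O(\sigma(n))}(n+|\A|)^{O(1)}$.
\end{theorem}

\section{Non-Dichotomy and Undecidability}\label{sec:meta}

We now vary $\sigma$. Explicit choices already give an infinite hierarchy.

\begin{corollary}\label{cor:hier}
For each integer $k\ge2$, there is a TBox $\T$ with the following properties, for all fixed $t\ge1$ and $\wid>t$. Over CQs of size $\le n$ and treewidth $\le t$, the worst-case size of the smallest NDL-rewriting of width $\le\wid$ is $2^{\Theta(\log^kn)}$. The problem $\Ans(\T,\Q)$ is decidable in time $2^{O(\log^kn)}$ but, under the exponential time hypothesis~\textup{\cite{IP}}, not in time $2^{o(\log^kn)}$.
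\end{corollary}
\begin{proof}
Apply Theorems~\ref{thm:lower} and~\ref{thm:upper} to $\sigma(n)=\min(n,1+\lfloor\log_2n\rfloor^k)$. For the last claim, Theorem~\ref{thm:lower}~(a) turns a 3CNF with $r$ variables into a CQ in time $2^{O(r^{1/k})}$. A faster algorithm would then solve 3SAT in time $2^{o(r)}$.\qed
\end{proof}

For the remaining results, consider an infinite computation of a Turing machine in which each step is declared \emph{fast} or \emph{slow}. Set $\sigma(1)=1$. For $n>1$, set $\sigma(n)=n$ if step $n$ is fast, and $\sigma(n)=\sigma(n-1)$ otherwise. This is a growth function, and $\T_\sigma$ can be constructed from the machine. The next proof is a delayed diagonalisation in the manner of Ladner~\cite{Ladner}.

\begin{theorem}\label{thm:ladner}
If $\PTime\ne\NP$, then there are \OWLQL{} TBoxes $\T^1,\T^2,\dots$ such that, for every $\Q$, the problems $\Ans(\T^i,\Q)$ are neither in \PTime{} nor \NP-hard, and are pairwise inequivalent under polynomial-time Turing reductions.
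\end{theorem}
\begin{proof}
Let $\mathcal L_1,\dots,\mathcal L_k$ be decidable problems outside \PTime. We find $\sigma$ such that answering tree-shaped CQs over $\T_\sigma$ is not in \PTime, and no $\mathcal L_j$ reduces to any $\Ans(\T_\sigma,\Q)$. The theorem follows by starting with SAT and repeatedly adding the problem just obtained to the list.

Let $M_1,M_2,\dots$ list all Turing machines, each infinitely often. For $i=1,2,\dots$, the computation performs stages $(i,0),\dots,(i,k)$. Below, $n_0$ is the time at which the stage begins.
\begin{itemize}
\item[--] Stage $(i,0)$ is fast. It searches for a CNF $\varphi$ with $|\varphi|>n_0$ whose satisfiability $M_i$ fails to decide correctly in $|\varphi|^i$ steps. Writing $\varphi$ takes $|\varphi|$ steps, so step $|\varphi|$ belongs to this stage and $\sigma(|\varphi|)=|\varphi|$.
\item[--] Stage $(i,j)$, for $j\ge1$, is slow. It searches for a string $z$ with $|z|\ge2$ whose membership in $\mathcal L_j$ the machine $M_i$ fails to decide correctly in $(2^{n_0}|z|)^i$ steps. It then idles for $|z|^i$ steps, so that $\sigma(|z|^i)\le n_0$.
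\end{itemize}
All searches succeed, because SAT and the $\mathcal L_j$ are not in \PTime.

Suppose tree-shaped CQs over $\T_\sigma$ can be answered in polynomial time. By Theorem~\ref{thm:lower}~(a), some $M_i$ decides in $|\varphi|^i$ steps all $\varphi$ with $\sigma(|\varphi|)=|\varphi|\ge2$. This contradicts stage $(i,0)$. Suppose $\mathcal L_j$ reduces to $\Ans(\T_\sigma,\Q)$. By Theorem~\ref{thm:upper}, some $M_i$ decides $\mathcal L_j$ in $(2^{\sigma(|z|^i)}|z|)^i$ steps whenever $|z|\ge2$. This contradicts stage $(i,j)$.\qed
\end{proof}

\begin{theorem}\label{thm:undec}
\textup{(a)} From a Turing machine $M$, one can compute an \OWLQL{} TBox $\T$ with the following properties, for every $\Q$. If $M$ does not halt, then efficient rewritings for $\Q$ are computable in polynomial time. If $M$ halts, then $\Ans(\T,\Q)$ is \NP-complete, and bounded-width NDL-rewritings have worst-case size $2^{n^{\Omega(1)}}$.

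\textup{(b)} For every $\Q$, the set of \OWLQL{} TBoxes with efficient rewritings for $\Q$ is $\Sigma^0_2$-hard. In particular, neither it nor its complement is recursively enumerable.

\textup{(c)} If $\PTime\ne\NP$, the same holds for the set of TBoxes $\T$ with $\Ans(\T,\Q)\in\PTime$.
\end{theorem}
\begin{proof}
(a) Simulate $M$ in slow steps and, if it halts, make fast steps forever. Then either $\sigma$ is constant or $\sigma(n)=n$ for all large $n$. Apply Theorems~\ref{thm:upper} and~\ref{thm:lower}.

(b) We reduce from finiteness of recursively enumerable sets, which is $\Sigma^0_2$-complete~\cite{Soare}. Enumerate the given set, and declare a step fast iff it outputs a new element. If the set is finite, then $\sigma$ is bounded and Theorem~\ref{thm:upper} gives efficient rewritings. Otherwise, $\sigma(n)=n$ infinitely often, and Theorem~\ref{thm:lower}~(b) excludes them.

(c) Enumerate the set in slow steps and, after its $i$th element appears, perform stage $(i,0)$ from the previous proof. If the set is finite, then $\sigma$ is bounded and $\Ans(\T_\sigma,\Q)\in\PTime$. Otherwise, all the stages $(i,0)$ are performed, and $\Ans(\T_\sigma,\Q)\notin\PTime$.\qed
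\end{proof}

\section{Conclusions}

Finite depth is a sufficient condition for an \OWLQL{} ontology to have efficient rewritings for CQs of bounded treewidth. Our results show that it cannot be extended to an effectively checkable condition that is also necessary. Even a sound proof system for efficient rewritability must miss some ontologies that have it. Unless $\PTime=\NP$, the same is true of tractability, and no finite list of complexity degrees covers all ontologies.

The TBoxes $\T_\sigma$ are artificial, so useful decidable classes beyond the known ones may well exist. Our upper and lower bounds match only up to a constant factor in the exponent, polynomial factors and a polynomial change of $n$. We also leave open whether $\Ans(\T,\Q)\in\PTime$ always implies that $\T$ has efficient rewritings for $\Q$.

\appendix

\section{Proofs}\label{app}

\noindent\textbf{Lemma~\ref{l:machine}.}
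\begin{proof}
Choose $c\ge1$ such that $\sigma(n)$ is computable in time $O(n^c)$, and set
\[
s(N)=\min\{\sigma(i)+r-i\mid1\le i\le r\},\qquad\text{where }r=\lfloor N^{1/c}\rfloor.
\]
Then $s(1)=1$ and $s(N)\le\sigma(r)\le\sigma(N)$. When $r$ grows by one, the value $s$ becomes $\min(s+1,\sigma(r+1))$, which is $s$ or $s+1$. For $r=2n$, each term of the minimum is at least $\sigma(n)$: either $i\ge n$, or $r-i\ge n\ge\sigma(n)$. This proves (a).

The value $s(N)$ is computable in polynomial time and space $O(N)$. Hence some deterministic one-tape Turing machine does the following in polynomial time on the tape $\cdots\Box\Box I^NSE$. It computes $s(N)$ within the cells of $I^NS$, overwrites exactly $s(N)$ blanks, and halts on writing $H$ in the leftmost of them. It writes $H$ at no other time. We may assume that its head rests between two cells, initially between $S$ and $E$. In each step, it reads both cells, crosses one of them (never $E$) and overwrites it with a work symbol. Let its states form the group $\mathbb Z_k$, with initial state $0$.

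The two sides of the head are our stacks, and it remains to store the state. Let $\Lambda$ and $\Gamma\setminus\{H\}$ be disjoint copies of the set of work symbols paired with a \emph{tag} from $\mathbb Z_k$. The letters $\Box,I,S,E,H$ have tag $0$. The state of a configuration is the sum of the tags of its two top letters. A step of the Turing machine pops one stack and pushes onto the other. An instruction~\eqref{eq:instr} also sees the letter uncovered by the pop, so exactly one tag for the pushed letter gives the correct next state. (No tag is chosen when $H$ is pushed.) We take all the resulting instructions, except those that apply when the right top letter is $H$. This machine is deterministic and satisfies (b).\qed
\end{proof}

\medskip
\noindent\textbf{Lemma~\ref{l:twin}.}
\begin{proof}
(a) We claim that, for each $y\in[x]$, there is a configuration $(\tau,\beta)$ connected to $C_N$ such that $f(y)=v\beta$ and $g(y)=a\cdot u$, where $u$ begins with $b_1\dots b_j$ and has shape $\Box^{\ell(u)}\tau$ with
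\begin{equation}\label{eq:level}
\ell(u)=d+N+2-|\tau|-|\beta|.
\end{equation}
For $y=x$, we take $C_N$. Suppose the claim holds for $y$, and a step atom links $y$ to $y_1$. As $j\ge2$, the element $g(y)$ is anonymous, and so $g(y_1)=a\cdot u_1$, where $u_1$ is the parent or a child of $u$. By (P2), the configuration for $y_1$ arises from that for $y$ by a forward or backward step. One word grows by a letter and the other shrinks by a letter, so \eqref{eq:level} is preserved. By Lemma~\ref{l:conn}~(a), $\ell(u_1)\ge d-s(N)=j$. Hence $u_1$ keeps the first $j$ bits of $u$.

(b) Take an atom of $\q_{[x]}$ other than a step atom, and a variable $y\in[x]$ in it. As $g(y)$ is anonymous and left, and $f(y)$ is right, (P3) applies. If the atom is unary, then $\beta$ ends in $H$. By Lemma~\ref{l:conn}~(b) and~\eqref{eq:level}, $u=b_1\dots b_j$, and the atom is $V_{b_j}(y)$. If it is binary, then it is $F(y',y)$, $\tau$ ends in $S$, and $\beta$ ends in $E$. By Lemma~\ref{l:conn}~(c) and~\eqref{eq:level}, $f(y)=vE$ and $u$ has the shape of $vS$. Finally, $f(y')=v$ is a left word, so $y'\notin[x]$.

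(c) Send the variables outside $[x]$ to $v'$. For $y\in[x]$ with $u$ and $\tau$ as above, let $g'(y)$ consist of the first $\ell(u)+d'-d$ bits of $b'_1\dots b'_{d'}00\dots$, followed by $\tau$. This word has at least $d'-s(N)\ge2$ bits. Parents and children remain so, with the same shape of the last two letters, and so step atoms are preserved by (P2). For an atom $V_{b_j}(y)$, the word $g'(y)$ ends in the key of $v'$, which is $b_j$. For $y=x$ and for each atom $F(y',y)$, we have $g'(y)=v'S$. By (b), there are no other atoms.\qed
\end{proof}

\medskip
\noindent\textbf{Lemma~\ref{l:table}.}
\begin{proof}
Consider words of level $\ge L$ with at most $m$ letters $I$. The \emph{profile} of such a word consists of its last $L$ bits, its number of letters $I$, and its last letter. There are $O(2^Lm)$ profiles. Each has a representative consisting of $L$ bits, the letters $I$, and at most two more letters. The key of a site with at most $m$ letters $I$ is among its last $L$ bits. So, if $u$ and $u'$ have the same profile, then replacing the prefix $u$ by $u'$ turns pieces at $u$ into pieces at $u'$, by Lemma~\ref{l:ch}.

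We fill a table indexed by triples $(u,X,z)$, where $u$ is a representative, $uX$ is a word with at most $m$ letters $I$, and $z$ is a variable. The entry is to hold a piece at $u$ that sends $z$ to $uX$. It can be read as a piece at any word with the same profile.

In each of $n$ rounds, we try to fill every empty entry. Start with $g(z)=uX$. Then process, one at a time, the atoms that link some $x$ with $g(x)=uX$ to a variable $x'$ on which $g$ is undefined:
\begin{itemize}
\item[--] Determine the shape required for the image of $x'$. Use $\ch(uX,x')$ if the atom is $F(x,x')$, and (P1) otherwise.
\item[--] If this is the shape of $u$, do nothing.
\item[--] Otherwise, find in the table a piece at $uX$ that sends $x'$ to a child of $uX$ of this shape. Add it to $g$, and send the neighbours of its domain outside that domain to $uX$.
\end{itemize}
Give up if a step is impossible or conflicts with a value already assigned. At the end, store $g$ if it is a piece. Apart from table lookups, an attempt takes polynomial time.

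We show by induction on $r$ that the entry is filled after $r$ rounds if it has a suitable piece $g^*$ with at most $r$ variables. The domain of $g^*$ is connected, so all its images extend $uX$. Let $K_0$ be the set of variables that $g^*$ sends to $uX$; no atom links two of them. Let $K_1,\dots,K_p$ be the connected components of the rest of the domain. For $i\ge1$, the neighbours of $K_i$ outside $K_i$ lie in $K_0$, and $g^*$ restricted to $K_i$ is a piece at $uX$ with fewer than $r$ variables.

During an attempt in round $r$, only variables of $K_0$ are sent to $uX$, and each added piece has one of $K_1,\dots,K_p$ as its domain. Indeed, the shape determined for $x'$ is that of its image under $g^*$ extended by $u$. If it is not the shape of $u$, then $x'\in K_i$ for some $i\ge1$. By the induction hypothesis, the lookup succeeds. By Lemma~\ref{l:unique}, whichever piece it returns has domain $K_i$.

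By connectedness, the attempt ends with $g$ having the same domain as $g^*$. For $i\ge1$, the atoms with a variable in $K_i$ are satisfied by the piece used for $K_i$. The remaining atoms with a variable in $K_0$ are mapped as by $g^*$. The condition on $\ch$ is inherited from the added pieces for $F$-atoms starting in $K_1,\dots,K_p$. For $F$-atoms starting in $K_0$, it holds because $g$ and $g^*$ place each $K_i$ under children of $uX$ of the same shape. Thus, $g$ is a piece.\qed
\end{proof}

\medskip
\noindent\textbf{Lemma~\ref{l:shapes}.}
\begin{proof}
A \emph{seed} is a shape of length at most $4$, or a shape $\Box^dI^N$, $\Box^dI^NS$ or $\Box^dI^NE$ of length at most $m$, where $d\ge0$ and $N\ge1$. There are $O(n^2)$ seeds. For each variable $x$ and each seed, we perform the following search. Assign the seed to $x$. Whenever $y$ has been assigned a shape of length $\ge2$, and an atom other than an $F$-atom links it to an unassigned $y'$, assign to $y'$ the shape given by (P1), if there is one. Let $\Sigma$ collect the shapes assigned in all these searches.

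Let $h$ be a normal match with $h(y)$ anonymous. Let $K$ be the set of variables reachable from $y$ by paths that avoid $F$-atoms and pass only through variables with anonymous images. If $K$ is a whole component of $\q$, then it contains an anchor. Otherwise, some atom links $K$ to a variable outside $K$. Either this is an $F$-atom, or that variable is mapped to an individual. In every case, the shape of $h(x)$ is a seed for some $x\in K$.

Consider the search from this $x$ and this seed. By (P1), it assigns to each variable of $K$ the shape of its image. Any variable outside $K$ that it reaches is mapped to an individual and receives a shape of length one, so the search does not continue from there. Hence the shape of $h(y)$ is in $\Sigma$.\qed
\end{proof}

\end{document}
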